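\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Diffusion rate of windtree models by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fougeron showed that the diffusion rate of a generic periodic windtree model
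with several right-angled obstacles is the top Lyapunov exponent of a stratum
of quadratic differentials. We give a short proof, in which the generic orbit
closure is found by counting the zeros of one holomorphic form. The proof works
for every lattice, and also for a single obstacle other than a rectangle.
\end{abstract}

\section{Introduction.}

A windtree model is a billiard in the plane with infinitely many polygonal
obstacles. It goes back to the work of Paul and Tatiana Ehrenfest on kinetic
theory \cite{Ehr}, and its periodic version to Hardy and Weber \cite{HW}. Its
\textit{diffusion rate} is the exponent with which the distance from a particle
to its starting point grows in time.

For one rectangle repeated along $\Z^2$, this rate was identified with a
Lyapunov exponent in \cite{DHL} and found to be $2/3$. The computation was
extended in \cite{DZ} to right-angled obstacles with two axes of symmetry.
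Fougeron \cite{Fou} then treated several obstacles with no symmetry. His main
result is the case $\Lambda=\Z^2$, $n\geq2$ of the following theorem.

\begin{theorem*}
Repeat along a lattice $\Lambda$ a pattern of $n\geq 1$ obstacles with
horizontal and vertical sides, having $p$ concave corners in total, where
$(n,p)\neq(1,0)$. For almost every such table and almost every direction, every
infinite trajectory has diffusion rate equal to the top Lyapunov exponent
$\lambda_1^+$ of $\cQ(1^{4n+p},-1^p)$.
\end{theorem*}

Following \cite{Fou}, two things have to be shown: the flat surface of a generic
table has a dense orbit in the stratum, and the cohomology classes recording the
position of the particle grow with the top exponent. In \cite{Fou} the first
point is obtained by writing the equations of the family in a basis of homology
and removing them one after the other, applying the cylinder deformation theorem
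\cite{Wri} to surfaces built for each equation. The second uses a Zariski
density theorem of Guti\'errez-Romo and an appendix on random walks.

In this article we replace both arguments. If the generic orbit is not dense,
some nonzero holomorphic form is orthogonal to its closure, and this form has
zero integral along every side of the table. By symmetry we may take it real or
imaginary along each side, so that it vanishes somewhere on each of them. This
gives $8n+4p$ zeros to a form which has only $8n+2p$, and settles the case
$p>0$. For rectangles the count leaves room for a single form, which we rule out
by moving one obstacle around the torus. No cylinder, adapted basis or induction
is needed. For the second point we average over directions and apply Birkhoff's
theorem once.

We rely on the general theory of the $\SL(2,\R)$-action, in the form of Theorems
\ref{CE}--\ref{EMM} below. All of it already underlies \cite{Fou}, where Filip's
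work \cite{Fil} enters through \cite{CE} and \cite{EFW}. No statement of
\cite{Fou} is used.

Several ideas come from earlier work. Hodge theory was applied to orbit closures
of unfolded polygons by Mirzakhani and Wright \cite{MW}, and counting the zeros
of a real form along the boundary is a classical device of conformal mapping.
The closest recent work is that of Aygun \cite{Ayg} on bounded planar tables with
holes. There the deformations of the table span a coisotropic subspace, and one
concludes because tangent spaces of orbit closures are symplectic \cite{AEM}.
For a table in a fixed torus this subspace is not coisotropic, since the table
contains loops with nonzero intersection number; density in fact fails for the
tables of \cite{DHL}. Finally, Proposition \ref{growth} is our case of Lemma 1 of
\cite{Fou}, which is based on \cite{CE}. We prove it with Furstenberg's device of
invariant measures on a projective bundle. The middle step is a weak form of a
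theorem of Bonatti, Eskin and Wilkinson \cite[Theorem 1.3]{BEW}, and we prove it
directly.

\section{Translation surfaces}

\subsection{The stratum}

Let $\cQ=\cQ(1^{4n+p},-1^p)$ be the stratum of quadratic differentials $(S,q)$ of
genus $n+1$ with $4n+p$ simple zeros and $p$ simple poles. Let $(X,\omega)$ be
the double cover on which $q$ becomes $\omega^2$, and $\iota$ its deck
involution. As usual, results on abelian differentials apply to $\cQ$ through
this cover. The eigenspaces of $\iota$ give a flat splitting
$$H^1(X;\R)=H^+\oplus H^-,\qquad H^+\simeq H^1(S;\R).$$
Both summands are symplectic and invariant under the Hodge star $*$. Recall that
$*$ preserves the intersection form, and that $\xi+i{*\xi}$ is the class of a
holomorphic form for every real class $\xi$.

All singularities of $q$ have odd order, so $\iota$ fixes their preimages and the
anti-invariant parts of relative and absolute cohomology coincide. The
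\textit{period coordinates} of $\cQ$ are therefore given by
$[\omega]\in H^-\otimes\C$.

\begin{lemma}\label{monodromy}
The stratum $\cQ$ is connected, and the monodromy group of $H^+$ is
$\Sp(2n+2,\Z)$.
\end{lemma}

\begin{proof}
Over the Teichm\"uller space of genus $n+1$ with $p$ marked points, consider the
vector bundle of quadratic differentials with at most simple poles at these
points. The preimage of $\cQ$ is the complement of a proper analytic subset, so
it is connected. Hence every mapping class is realised by a loop in $\cQ$, and
the mapping class group surjects onto $\Sp(2n+2,\Z)$.
\end{proof}

\subsection{Windtree tables}

An \textit{obstacle} is a filled simple polygon in $\C$ whose sides are
alternately horizontal and vertical. If it has $k$ concave corners, it has $k+4$
convex corners and $2k+4$ sides. Fix a lattice $\Lambda\subset\C$ and integers
$k_1,\dots,k_n\geq0$ with sum $p$. Let $\cB$ be the set of tuples of obstacles
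$P=(P_1,\dots,P_n)$ such that $P_j$ has $k_j$ concave corners and all the
translates $P_j+w$, $w\in\Lambda$, are pairwise disjoint. The abscissas of the
vertical sides and the ordinates of the horizontal sides are $4n+2p$ local
coordinates on $\cB$, and they define its Lebesgue measure.

The table $\cW$ is the complement of the interiors of these translates. We write
$\phi_t^\theta(z)$ for the position at time $t$ of the billiard trajectory
leaving $z\in\cW$ in direction $\theta$. The trajectory is \textit{infinite} if
it never meets a corner.

\begin{definition}
The diffusion rate of an infinite trajectory is
$$\limsup_{t\to+\infty}\frac{\log|\phi_t^\theta(z)-z|}{\log t}.$$
\end{definition}

\subsubsection{Unfolding}

Let $\Pi=\cW/\Lambda$, a torus with $n$ holes, and let $\sigma(z)=\bar z$. Take
a copy $\Pi_\kappa$ of $\Pi$ for each element $\kappa$ of the group
$\{\pm1,\pm\sigma\}$, and identify $\Pi$ with $\Pi_1$. Glue $\Pi_\kappa$ to
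$\Pi_{\sigma\kappa}$ along the horizontal sides and to $\Pi_{-\sigma\kappa}$
along the vertical sides. With $\omega=d(\kappa z)$ on $\Pi_\kappa$, this gives a
translation surface $(X,\omega)$ on which the group acts. The involution
$\iota=-1$ is holomorphic. The involutions $\sigma$ and $\iota\sigma$ are
antiholomorphic, and fix pointwise the horizontal and the vertical sides
respectively.

Each corner has one preimage in $X$, of angle $6\pi$ if the corner is convex and
$2\pi$ if it is concave. Thus $S=X/\iota$ belongs to $\cQ$, and the genus of $X$
satisfies
\begin{equation}\label{genus}
2g_X-2=8n+2p.
\end{equation}
If $\gamma$ is a path in $\Pi$ between two corners, then
$\hat\gamma=\gamma-\iota\gamma$ is a cycle in $X$, and
\begin{equation}\label{hat}
\int_{\hat\gamma}\alpha=2\int_\gamma\alpha
\qquad\text{whenever }\iota^*\alpha=-\alpha.
\end{equation}
For a side $e$, the cycle $\hat e$ is a simple closed curve, the full preimage
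of $e$.

\subsubsection{Position of the particle}

The projection $\pi:X\to\Pi\subset\C/\Lambda$ sends the linear flow to the
billiard flow. Put $f_1=\pi^*[dx]$ and $f_2=\pi^*[dy]$. These classes lie in
$H^+$ because $\pi\circ\iota=\pi$. They are nonzero because every homology class
of the torus is represented by a loop in $\Pi$.

Let $\gamma_t\in H_1(X;\Z)$ be the orbit segment of length $t$ which starts in
$\Pi_1$ at the image of $z$ in direction $\theta$, closed up by a path of bounded
length. Integrating $dx+i\,dy$ along its projection gives
\begin{equation}\label{position}
\phi_t^\theta(z)-z=\langle f_1,\gamma_t\rangle
+i\langle f_2,\gamma_t\rangle+O(1).
\end{equation}

\section{Lyapunov exponents}

Let $\nu$ be the Masur--Veech probability measure on the area one locus
$\cQ_1$. It is invariant and ergodic under $G=\SL(2,\R)$. We use the matrices
$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\quad
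u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad
r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{pmatrix}.$$
The group $G$ acts on the bundle $H^+$ by parallel transport; this is the
Kontsevich--Zorich cocycle. The Hodge norm satisfies $\|gv\|\leq\|g\|\,\|v\|$,
see \cite{For}. Set
$$\chi(v)=\limsup_{t\to+\infty}\frac1t\log\|g_tv\|.$$
The \textit{top Lyapunov exponent} $\lambda=\lambda_1^+\geq0$ of $\cQ$ is the
maximum of $\chi$ on the fibre $H_y^+$, for $\nu$-almost every $y$. We quote
three general results.

\begin{quoted}[1.1 and 1.2 in \cite{CE}]\label{CE}
Let $x\in\cQ_1$ have a dense $G$-orbit. For almost every $\theta$, the surface
$y=r_\theta x$ is \emph{generic}: its forward $g_t$-orbit equidistributes to
$\nu$, and the conclusions of Oseledets' theorem hold at $y$, for $H^1(X;\R)$ and
for $H^+$, with the exponents of $\nu$. In particular $\chi\leq\lambda$ on
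$H_y^+$.
\end{quoted}

\begin{quoted}[2 in \cite{DHL}]\label{DHL}
Let $y$ be generic and let $f\in H_y^+$ satisfy $\chi(f)\geq0$. Along every
infinite forward orbit of the vertical flow on the cover $X$, the closed-up
segments $\gamma_t$ satisfy
$$\limsup_{t\to+\infty}\frac{\log|\langle f,\gamma_t\rangle|}{\log t}=\chi(f).$$
\end{quoted}

\begin{quoted}[1.1 in \cite{EFW}]\label{EFW}
On a flat subbundle of $H^1(X;\R)$ which does not contain the tautological plane
$\langle\re\omega,\im\omega\rangle$, the algebraic hull of the cocycle is the
Zariski closure of the monodromy.
\end{quoted}

The tautological plane lies in $H^-$. By Lemma \ref{monodromy} the algebraic hull
of $H^+$ is therefore $\Sp(2n+2,\R)$, so \textit{$H^+$ has no measurable
$G$-invariant subbundle other than $0$ and itself}. This use of Theorem \ref{EFW}
is the same as in \cite{Fou}.

\begin{proposition}\label{growth}
Let $x\in\cQ_1$ have a dense $G$-orbit and let $f\in H_x^+$ be nonzero. Then
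$\chi(r_\theta f)=\lambda$ for almost every $\theta$.
\end{proposition}

\begin{proof}
\textit{A limit measure.} Let $m_t$ be the image of $d\theta/2\pi$ under the map
$\theta\mapsto[g_tr_\theta f]$ to the projective bundle $\PP H^+$. By Theorem
\ref{CE}, the projections to $\cQ_1$ of the averages
$\frac1\tau\int_0^\tau m_t\,dt$ converge to $\nu$. The fibres are compact, so
along some sequence $\tau_k\to\infty$ these averages converge to a probability
measure $m$ projecting to $\nu$. It is $g_t$-invariant by construction. It is
also $u_s$-invariant, because $m_t$ is invariant under
$g_t\,r_{-se^{-2t}}\,g_{-t}$, which tends to $u_s$ as $t\to\infty$.

\textit{Slow vectors have measure zero.} Call $v$ \textit{slow} if
$\chi(v)<\lambda$. The slow vectors form a linear subspace of each fibre. They
are preserved by every lower triangular $b\in G$, since $g_tbg_{-t}$ is bounded
for $t\geq0$. The subspaces
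$$V_y=\{v\in H_y^+ : gv\text{ is slow for Haar-almost every }g\in G\}$$
form a measurable $G$-invariant subbundle. If it were all of $H^+$, then by
Fubini $\nu$-almost every fibre would consist of slow vectors, contrary to the
definition of $\lambda$. Hence $V_y=0$ for $\nu$-almost every $y$.

Let $Z\subset\PP H^+$ be the set of slow lines. As $Z$ and $m$ are
$g_t$-invariant,
$$m(u_sZ\,\triangle\,Z)=m(u_{se^{-2t}}Z\,\triangle\,Z).$$
The right side tends to $0$ as $t\to\infty$, by continuity of the action of
$(u_s)$ on $L^1(m)$, so the left side is $0$ (Mautner's argument). By Fubini, for
$m$-almost every $[v]\in Z$ the vector $u_sv$ is slow for almost every $s$, and
then so is $bu_sv$ for every lower triangular $b$. These products $bu_s$ fill a
subset of full Haar measure in $G$, so $v$ lies in $V$. Since $m$ projects to
$\nu$, we get $m(Z)=0$.

\textit{Conclusion.} The function
$\Phi([v])=\frac{d}{dt}\big|_{t=0}\log\|g_tv\|$ is continuous and bounded by $1$.
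Its average along the orbit of $[v]$ up to time $\tau$ is
$\frac1\tau\log(\|g_\tau v\|/\|v\|)$. Using in turn $m(Z)=0$, Birkhoff's theorem,
the definition of $m$ and Fatou's lemma,
\begin{align*}
\lambda\leq\int\chi\,dm=\int\Phi\,dm
&=\lim_{k\to\infty}\int_0^{2\pi}\frac1{\tau_k}
\log\frac{\|g_{\tau_k}r_\theta f\|}{\|f\|}\,\frac{d\theta}{2\pi}\\
&\leq\int_0^{2\pi}\chi(r_\theta f)\,\frac{d\theta}{2\pi}.
\end{align*}
By Theorem \ref{CE} the last integrand is at most $\lambda$ almost everywhere, so
it equals $\lambda$ almost everywhere.
\end{proof}

\section{Orbit closure}

\subsection{Some useful lemmas}

We need the following description of orbit closures. Linearity and countability
are Theorem 2.1 and Proposition 2.16 of \cite{EMM}, which builds on \cite{EM}.
The last assertion is Filip's theorem that the tangent space is a Hodge
substructure \cite{Fil}; see also \cite[Section 2]{Fil2}.

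\begin{quoted}[\cite{EMM}, \cite{Fil}]\label{EMM}
There are countably many $\GL^+(2,\R)$-orbit closures in $\cQ$. In a small period
chart, an orbit closure $\cM\neq\cQ$ is a finite union of subspaces $T\otimes\C$
with $T\subsetneq H^-$. Each $T$ is invariant under the Hodge star of every
surface of the chart lying in $T\otimes\C$.
\end{quoted}

\begin{lemma}\label{sides}
In the coordinates of $\cB$, the map $P\mapsto[\omega]$ is locally affine. Its
derivative with respect to the coordinate of a side $e$ is a nonzero multiple of
the Poincar\'e dual $\hat e^*$ of $\hat e$.
\end{lemma}

\begin{proof}
Suppose $e$ is vertical. Let $\rho$ be a smooth real function on the torus, equal
to $1$ near $e$ and supported in a thin neighbourhood of $e$. For small $s$, the
map $z\mapsto z+s\rho(z)$ takes $\Pi$ to the table in which $e$ has been moved by
$s$. It lifts to the unfoldings, and pulls the new form back to $\omega+s\eta$,
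where $\eta=d\rho$ on $\Pi_1\cup\Pi_\sigma$ and $\eta=-d\rho$ on
$\Pi_{-1}\cup\Pi_{-\sigma}$. The closed form $\eta$ is supported in an annulus
with core $\hat e$, and the two signs occur on the two sides of $\hat e$. Its
integral across the annulus is thus $\pm2$, which means $[\eta]=\pm2\hat e^*$.
For a horizontal side, $z\mapsto z+is\rho(z)$ gives $\pm2i\hat e^*$ in the same
way. All partial derivatives are constant, so the map is affine.
\end{proof}

For $P\in\cB$, let $A(P)$ be the space of holomorphic $1$-forms $\alpha$ on $X$
such that
$$\iota^*\alpha=-\alpha\qquad\text{and}\qquad
\int_{\hat e}\alpha=0\ \text{ for every side }e.$$

\begin{lemma}\label{zeros}
If $p>0$, then $A(P)=0$. If $p=0$, then $\dim_\C A(P)\leq1$.
\end{lemma}

This count is the heart of the proof. It holds for every table.

\begin{proof}
The map $\sigma$ commutes with $\iota$ and preserves each $\hat e$ up to
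orientation. Hence $\alpha\mapsto\overline{\sigma^*\alpha}$ is an antilinear
involution of $A(P)$, and $A(P)$ is the complexification of its subspace of
\textit{real} forms, those with $\sigma^*\alpha=\bar\alpha$.

Let $\alpha\neq0$ be a real form in $A(P)$. Its restriction to a horizontal side
is real, since $\sigma$ fixes the side. Its restriction to a vertical side is
purely imaginary, since $\iota\sigma$ fixes the side. By \eqref{hat} its integral
along each side $e$ is zero, so it vanishes at an interior point of $e$. It also
vanishes at the image of that point under $\iota$. There are $4n+2p$ sides, so
$\alpha$ has at least $8n+4p$ distinct zeros away from the corners. Comparing
with \eqref{genus}, we find that $p=0$ and that $\alpha$ vanishes at no corner.

Now fix a corner and a nonzero tangent vector there fixed by $\sigma$. Evaluation
on this vector is a linear map from the real forms in $A(P)$ to $\R$, and we have
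just seen that it is injective.
\end{proof}

\subsection{Generic periodic windtree tables}

\begin{proposition}\label{dense}
If $(n,p)\neq(1,0)$, then for almost every $P\in\cB$ the surface $S$ has a dense
$\GL^+(2,\R)$-orbit in $\cQ$.
\end{proposition}

\begin{proof}
Suppose not. By countability, some orbit closure $\cM\neq\cQ$ contains the
surfaces of a set of tables of positive measure. Let $E\subset\cB$ be the support
of the restriction of Lebesgue measure to $\{P:S\in\cM\}$. It is closed and
nonempty.

Work near a point of $E$. By Lemma \ref{sides}, the preimages of the finitely
many subspaces $T\otimes\C$ of Theorem \ref{EMM} are affine subspaces in the
coordinates of $\cB$. One of them has positive measure, so it is a whole
neighbourhood $U$ of the point. Thus $E$ is open, and the corresponding $T$
contains all the classes $\hat e^*$.

Let $T^\perp\neq0$ be the symplectic orthogonal of $T$ in $H^-$. Its elements
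vanish on every $\hat e$. At each $P\in U$ it is invariant under $*$, because $T$
is. So for $\xi\in T^\perp$, the holomorphic form of class $\xi+i{*\xi}$ belongs
to $A(P)$. In cohomology, this reads
\begin{equation}\label{normal}
0\neq T^\perp\subset\re A(P)\qquad\text{for all }P\in U.
\end{equation}

\smallskip
\textit{Obstacles with a concave corner.} If $p>0$, this contradicts Lemma
\ref{zeros}.

\smallskip
\textit{Rectangular obstacles.} Let $p=0$ and $n\geq2$. Then $\cB$ is connected.
Indeed the rectangles can be shrunk to small squares about their centres $c_j$,
and small enough squares can follow any path in the connected set
$\{c\in\C^n: c_j-c_k\notin\Lambda\text{ for }j\neq k\}$. Hence $E=\cB$. Being
$*$-invariant, $T^\perp$ has dimension at least $2$. So by \eqref{normal} and
Lemma \ref{zeros}, $A(P)$ is a line for every $P\in\cB$, and the plane
$\re A(P)=T^\perp$ is locally constant.

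Let $\alpha$ be a real form spanning $A(P)$. Restrict it to $\Pi$ and lift it to
$\cW$. Its integral along every side is zero, so it has a primitive $F:\cW\to\C$,
and $F$ takes a single value $F(P_j)$ at the four corners of $P_j$. By
periodicity, there is an $\R$-linear map $\ell:\C\to\C$ such that
$$F(z+w)=F(z)+\ell(w)\qquad\text{for }w\in\Lambda.$$

The map $\ell$ is invertible. To see this, cut $\Pi$ along two simple loops which
meet once and represent a positive basis $a,b$ of $\Lambda$. Stokes' formula
gives, as in Riemann's bilinear relation,
$$0<\int_\Pi\re\alpha\wedge\im\alpha
=\im\bigl(\overline{\ell(a)}\,\ell(b)\bigr)+\sum_e\int_e\re F\;d(\im F).$$
On a horizontal side $\im F$ is constant. On a vertical side $\re F$ is constant
and $\int_e d(\im F)=0$. The sum therefore vanishes, and $\ell(a),\ell(b)$ are
independent over $\R$.

We can now define
$$\delta(P)=\ell^{-1}\bigl(F(P_2)-F(P_1)\bigr)\in\C,$$
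which does not depend on the choice of $\alpha$ or $F$. By \eqref{hat}, the
numbers $\ell(a)$, $\ell(b)$ and $2(F(P_2)-F(P_1))$ are periods of $\alpha$ on
three cycles of $X$, which move continuously with $P$. Locally the classes of
$\re\alpha$ and $\im\alpha$ are a basis of a fixed plane. So when $P$ moves, all
periods of $\alpha$ are transformed by one and the same $\R$-linear automorphism
of $\C$, which cancels in $\delta$. Thus $\delta$ is locally constant, and hence
constant on $\cB$.

But replacing $P_2$ by $P_2+a$ leaves $\cW$ and $F$ unchanged, and adds $a$ to
$\delta$. This is a contradiction.
\end{proof}

Together with Proposition \ref{growth}, this gives the theorem of the
introduction.

\begin{theorem}
Let $\Lambda$ be a lattice, $n\geq1$, $k_1,\dots,k_n\geq0$ and $p=\sum k_j$, with
$(n,p)\neq(1,0)$. For Lebesgue-almost every $P\in\cB$ and Lebesgue-almost every
$\theta$, every infinite trajectory with initial direction $\theta$ has diffusion
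rate equal to the top Lyapunov exponent $\lambda$ of $\cQ(1^{4n+p},-1^p)$.
\end{theorem}

\begin{proof}
By Proposition \ref{dense}, for almost every $P$ the surface $S$, rescaled to
area one, is a point $x\in\cQ_1$ with dense $G$-orbit. Rescaling multiplies time
by a constant and does not affect the rate. The flow in direction $\theta$ is the
vertical flow on the cover of $r_{\pi/2-\theta}\,x$. For almost every $\theta$
this surface is generic by Theorem \ref{CE}, and both $f_1$ and $f_2$ have
exponent $\lambda$ there by Proposition \ref{growth}. Theorem \ref{DHL} then
gives, for every infinite trajectory,
$$\limsup_{t\to+\infty}\frac{\log|\langle f_j,\gamma_t\rangle|}{\log t}=\lambda,
\qquad j=1,2.$$
We conclude with \eqref{position}. The bounded error there has no effect, because
$\lambda\geq0$ and $|\phi_t^\theta(z)-z|$ does not tend to $0$.
\end{proof}

\end{document}
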